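# Localized Faraday patterns at arbitrary distance from onset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faraday patterns excited by a localized pump have been described by formal expansions about their onset. We study the steady patterns of the parametrically driven and damped nonlinear Schrödinger equation at weak damping, for any ratio of drive to damping and any ratio of pump width to damping length. We prove that no localized steady state of any amplitude exists below the linear threshold, that single-humped patterns exist at every drive above it, and that all localized steady states obey a sharp amplitude bound. The key step is that the steady envelope equations become linear when the intensity is taken as the independent variable. For wide pumps the envelope converges to a universal function of the local drive. Its width is proportional to the pump width, and near onset its amplitude is √6 times that given by the quintic Weber equation.

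## I. Introduction

When an extended medium is driven in one region only, the pattern that forms there must match a quiescent state outside. The edges shift the threshold. They also select the wavenumber, which a uniform system leaves free [1]. Faraday waves over a locally vibrated bottom are a clean laboratory example, and a model for the water dance of alligators [2].

Urra *et al.* [2] described these waves by the parametrically driven and damped nonlinear Schrödinger (PDNLS) equation with a Gaussian pump of width $\sigma$. A reduction to the Weber equation gave a threshold shift proportional to $1/\sigma$, an envelope width proportional to $\sigma^{1/2}$, and a quintic saturation. Marín *et al.* [3] added nonlinear gradient terms, like those found for resonator arrays [4]. They reported a secondary drift and concluded that the saturation law is unchanged. Solitons pinned to a localized parametric gain were studied in Ref. [5].

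The theories of Refs. [2,3] are formal. They require a drive close to onset and an envelope much narrower than the pump. The widths tabulated in Ref. [2], however, were measured 14–31% above threshold and lie between 0.8 and 1.2 times the pump width. We know of no existence proof, amplitude law or width law for these patterns at a finite distance from onset.

In this article we remove both restrictions for weakly damped waves. Theorem 1 gives the sharp existence threshold and an amplitude bound for the PDNLS equation itself. Theorem 2 gives the amplitude, shape and wavenumber under a wide pump, at every drive.

Several ingredients are borrowed. The equations for counterpropagating waves are standard [6,7], and their linear part describes the backward-wave oscillator [8]. Wave-mixing equations in uniform media have long been integrated by quadrature [9]. Selection by a ramp goes back to Ref. [1] and was treated formally for parametric waves by Riecke [10], so we do not claim that mechanism. Our contributions are the nonlinear quadrature with damping and a varying pump, and the two theorems built on it.

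Section II sets up the model, and Sec. III derives the results. Section IV gives analytical checks and Sec. V concludes. The technical proofs are in the appendices.

## II. Model and regime of parameters

We consider

$$
\partial_t\psi=-i\nu\psi-i|\psi|^2\psi-i\partial_{xx}\psi-\mu\psi+\gamma(x)\bar\psi,\qquad \gamma(x)=\gamma_0\,g(x/\sigma), \tag{1}
$$

with $\mu,\nu,\gamma_0>0$. The profile $g$ is even, $C^1$ and integrable, with $g(0)=1$ and $g'(y)<0$ for $y>0$. The Gaussian $e^{-y^2/2}$ is one example. A *localized steady state* is a nonzero time-independent solution in $H^1(\mathbb R)$.

With $k=\sqrt\nu$, the problem depends on three numbers,

$$
\varepsilon=\frac{\mu}{\nu},\qquad G_0=\frac{\gamma_0}{\mu},\qquad L=\frac{\mu\sigma}{2k}. \tag{2}
$$

Here $L$ is the pump width in units of the damping length $2k/\mu$. We let $\varepsilon\to0$ with $G_0$ and $L$ fixed but arbitrary. Then $k\sigma=2L/\varepsilon$ is large, so the pump covers many wavelengths, as in Ref. [2].

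Put $s=kx$, $\xi=\varepsilon s/2$, $\psi=\sqrt\mu\,\phi$ and $G(\xi)=G_0\,g(\xi/L)$. Steady states solve

$$
\phi_{ss}=\kappa^2\phi-\varepsilon F,\qquad F=iG\bar\phi+|\phi|^2\phi, \tag{3}
$$

where $\kappa=\kappa_r+i\kappa_i=\sqrt{-1+i\varepsilon}$ and $\kappa_r>0$. Note that $2\kappa_r\kappa_i=\varepsilon$ and $\kappa_i=1+O(\varepsilon^2)$. With $\tau=\kappa_i s$, define $A$ and $B$ by

$$
\phi=Ae^{i\tau}+Be^{-i\tau},\qquad \phi_s=\kappa\,(Ae^{i\tau}-Be^{-i\tau}).
$$

Primes denote $d/d\xi$. Equation (3) is exactly equivalent to

$$
A'=A/\kappa_i-\kappa^{-1}e^{-i\tau}F,\qquad B'=-B/\kappa_i+\kappa^{-1}e^{i\tau}F. \tag{4}
$$

Averaging over $\tau$ and letting $\varepsilon\to0$ gives the envelope equations

$$
\begin{aligned}
A'&=A-G\bar B+i(|A|^2+2|B|^2)A,\\
B'&=-B+G\bar A-i(|B|^2+2|A|^2)B .
\end{aligned}\tag{5}
$$

They are invariant under $(A,B)\to(e^{-i\chi}A,e^{i\chi}B)$ and under $(A,B)(\xi)\to\pm(B,A)(-\xi)$. A solution is *localized* if it is nonzero and vanishes at $\pm\infty$.

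For each $c\in\mathbb C$ there is an *outgoing solution* of Eqs. (5), with $e^{\xi}(A,B)\to(0,c)$ as $\xi\to+\infty$. It depends real-analytically on $c$ (Appendix A).

## III. Theoretical description of the patterns

### A. Linear threshold

Without the cubic terms, the outgoing solution with $c=1$ is real. Call it $(a,b)$. The angle $\theta=\arg(b+ia)$ obeys

$$
\theta'=\sin2\theta-G,\qquad \theta(+\infty)=0. \tag{6}
$$

Multiples of $\pi/2$ are crossed only downward as $\xi$ increases. A negative $\theta$ cannot tend to zero, so $\theta>0$. It follows that $\theta(0)\ge\int_0^\infty(G-1)_+\,d\xi$. A variation of the pump gives

$$
(a^2+b^2)(0)\,\delta\theta(0)=\int_0^\infty(a^2+b^2)\,\delta G\,d\xi .
$$

Hence $\theta(0)$ increases strictly from $0$ to $\infty$ with $G_0$, and there is a unique drive $G_c(L)$ at which $\theta(0)=\pi/4$. Every $G_0>1$ exceeds $G_c(L)$ once $L$ is large.

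At $G_0=G_c$, the extension $a(-\xi)=b(\xi)$ is a positive localized solution of the linear equations. This is the threshold of the backward-wave oscillator [8].

For $g=\operatorname{sech}$, a classical solvable case [11], Eq. (6) has the solution $\tan\theta=e^{-\xi/L}$ with $\mu G_c=\mu+k/\sigma$. This is the Weber threshold of Ref. [2]. The Gaussian lies below $\operatorname{sech}$, so its threshold is strictly larger at every $L$.

No nonlinear envelope exists below $G_c$. Indeed, Eqs. (5) imply $|A|'\ge|A|-G|B|$ and $|B|'\le-|B|+G|A|$ almost everywhere. Taking $(a,b)$ at threshold, we find

$$
(b|A|-a|B|)'\ \ge\ (G_c-G_0)\,g(\xi/L)\,(a|A|+b|B|). \tag{7}
$$

Integration over the line shows that a localized solution requires $G_0\ge G_c$. This remains true if the cubic terms are multiplied by any real constant, including zero.

### B. Fully nonlinear analysis

Introduce the mean intensity, the flux and the pair amplitude,

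$$
p=\tfrac12(|A|^2+|B|^2),\qquad J=|B|^2-|A|^2,\qquad W=\bar A\bar B=X+iY .
$$

Equations (5) give

$$
p'=-J,\qquad J'=4(GX-p),\qquad W'=-J\,(G+iW),\qquad J^2=4(p^2-|W|^2). \tag{8}
$$

The flux multiplies both $p'$ and $W'$. Wherever $J\neq0$, the nonlinear problem therefore reduces to the linear equation $dW/dp=G+iW$.

Call a localized solution *single-humped* if $A(-\xi)=\pm B(\xi)$ and $J>0$ for $\xi>0$, so that $p$ decreases away from the center. For such a solution, let $\Gamma(q)$ be the value of $G$ where $p=q$. Then $W=w(p)$, with

$$
w(q)=\int_0^q\Gamma(q')\,e^{i(q-q')}dq',\qquad
\xi=\int_p^{p(0)}\frac{dq}{2\sqrt{q^2-|w(q)|^2}} . \tag{9}
$$

**Amplitude bound.** For any solution, Eqs. (8) give

$$
(W-iG)'=-iJ(W-iG)-iG' .
$$

The first term is a rotation, so the derivative of $|W-iG|$ is at most $|G'|$ in modulus. Suppose that the solution vanishes at $+\infty$. Integrating from there and using the monotonicity of $G$, we obtain for $\xi\ge0$

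$$
|W-iG|\le G,\qquad\text{that is,}\qquad |W|^2\le 2GY. \tag{10}
$$

For a localized solution, the same holds for $\xi\le0$ by integration from $-\infty$.

At the maximum of $p$ we have $J=0$ and $J'\ge0$. Thus $|W|=p$ and $X\ge p/G$, while Eq. (10) gives $Y\ge p^2/2G$. Therefore $p^2\ge p^2/G^2+p^4/4G^2$. Every localized solution, symmetric or not, satisfies

$$
\max p\le2\sqrt{G_0^2-1}. \tag{11}
$$

**Existence.** Let $G_0>G_c$ and consider the outgoing solutions with real $c>0$ on $\xi\ge0$. Let $\xi_\mu$ be the point where $G=1$. Beyond it $J'\le4(G-1)p<0$ and $J\to0$, so $J>0$ on $[\xi_\mu,\infty)$.

Differentiating Eqs. (8) gives

$$
J''-4(1-G^2+GY)J=4G'X. \tag{12}
$$

Suppose that $J=J'=0$ at some $\xi_0\ge0$. There $X=p/G>0$, so the right side of Eq. (12) is negative just beyond $\xi_0$. By variation of constants, $J$ is negative there too. We conclude:

(∗) If $J\ge0$ on $[0,\infty)$, then $J>0$ on $(0,\infty)$, and $J(0)=0$ implies $J'(0)>0$.

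Let $\mathcal O$ be the open set of $c>0$ for which $J$ is negative somewhere on $[0,\infty)$. It contains all small $c$, because $(A,B)/c\to(a,b)$ as $c\to0$ and $\theta(0)>\pi/4$.

It is also bounded. If $J$ has a zero, let $\xi_0<\xi_\mu$ be the largest one. Then $|B(\xi_0)|^2=|W(\xi_0)|\le2G_0$ by Eq. (10). Beyond $\xi_0$ we have $|A|\le|B|$ and hence $|B|'\le(G-1)|B|$. Therefore

$$
c\le\sqrt{2G_0}\,\exp\Big(\xi_\mu+\int_0^\infty G\,d\xi\Big). \tag{13}
$$

Put $c_*=\sup\mathcal O$. For $c\ge c_*$ we have $J\ge0$. Take $c_n\in\mathcal O$ with $c_n\to c_*$. The points where $J(\cdot\,;c_n)<0$ lie in $[0,\xi_\mu]$ and accumulate at a zero of $J(\cdot\,;c_*)$. By (∗) this zero is the origin, and $J'(0;c_*)>0$. Hence $J(0;c_n)<0$ for large $n$.

The analytic function $J(0;c)$ is not identically zero, by Eq. (13). It is therefore positive just above $c_*$. Thus there are values $c_-<c_*<c_+$, arbitrarily close to $c_*$, with

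$$
J(0;c_-)<0<J(0;c_+). \tag{14}
$$

At $c_*$ we have $|A(0)|=|B(0)|$. A phase rotation makes $A(0)=\pm B(0)$, and reflection gives a single-humped solution.

Appendices A and B transfer these facts to Eq. (1), with the following result.

**Theorem 1.** *Fix $g$, $L$ and $G_0$. For all sufficiently small $\varepsilon$ the following hold.*

*(a) If $G_0<G_c(L)$, Eq. (1) has no localized steady state.*

*(b) If $G_0>G_c(L)$, Eq. (1) has an even and an odd localized steady state. Each has the form*

$$
\psi=\sqrt\mu\,\big[A(\xi)e^{ikx}+B(\xi)e^{-ikx}+o(1)\big],
$$

*uniformly in $x$ as $\varepsilon\to0$, where $(A,B)$ is a single-humped solution of Eqs. (5).*

*(c) If $G_0\ge1$, every localized steady state satisfies*

$$
\max|\psi|^2\le8\sqrt{\gamma_0^2-\mu^2}+o(\mu). \tag{15}
$$

Parts (a) and (c) assume nothing about amplitude or symmetry, and they are effects of localization. Under a uniform pump with $\gamma>\mu$, Eq. (1) has steady solutions $e^{i\alpha}U(x)$, where $\alpha$ is a constant and

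$$
U_{xx}+\big(\nu-\sqrt{\gamma^2-\mu^2}\big)U+U^3=0 .
$$

Their amplitude is unbounded.

### C. Pattern vs. injection length

For a wide pump one expects a small flux, so that $|W|=p$ and $GX=p$ by Eqs. (8). The imaginary part of $dW/dp=G+iW$ is $dY/dp=X$, which does not contain the pump. This leads to the parameter-free problem

$$
\frac{dY}{dp}=\sqrt{p^2-Y^2},\quad Y(0)=0,\qquad G=\mathcal G(p):=\frac{p}{\sqrt{p^2-Y^2}} . \tag{16}
$$

Appendix C shows that $\mathcal G$ increases from $1$ to $\infty$. Let $\mathcal P(G)$ be its inverse, with $\mathcal P=0$ for $G\le1$. In terms of $S=\sqrt{G^2-1}$, one has $S<\mathcal P<2S$ and

$$
\mathcal P=2S-\tfrac12S^3+O(S^5)\quad(S\to0),\qquad
\mathcal P=S+\frac{1+o(1)}{S}\quad(S\to\infty). \tag{17}
$$

**Theorem 2.** *Fix $g$ and $G_0>1$, and let $L\to\infty$. For every choice of single-humped solutions of Eqs. (5),*

$$
|A|^2,\ |B|^2\ \longrightarrow\ \mathcal P\big(\gamma(x)/\mu\big)\quad\text{uniformly in }x/\sigma. \tag{18}
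$$

*Moreover, $(\arg A)'$ and $-(\arg B)'$ converge to $3\mathcal P-S$, locally uniformly where $\gamma>\mu$.*

The proof is in Appendix C. In the original variables, the crest amplitude and the local wavenumber of the patterns of Theorem 1 are thus

$$
2\sqrt{\mu\mathcal P},\qquad k_{\rm loc}=k+\frac{\mu}{2k}\,(3\mathcal P-S). \tag{19}
$$

Since $\mathcal P/2S\to1$ as $G\to1$, the constant $8$ in Eq. (15) cannot be lowered.

For a Gaussian pump, the half width at half maximum of the amplitude is

$$
x_{1/2}=\sigma\,\sqrt{2\ln\frac{G_0}{\mathcal G\big(\mathcal P(G_0)/4\big)}}\;[1+o(1)]. \tag{20}
$$

At any fixed drive above $\mu$ it is proportional to $\sigma$, not to $\sigma^{1/2}$. The ratio $x_{1/2}/\sigma$ behaves as $\sqrt{15(G_0-1)/8}$ near onset and tends to $2\sqrt{\ln2}$ at strong drive.

## IV. Analytical checks

**Comparison with the onset theories.** Write $\psi\simeq Ce^{ikx}+\text{c.c.}$ near onset. For a wide pump, the quintic Weber equation of Ref. [2] gives $|C|^4=2\mu(\gamma-\mu)/9$. Equations (17) and (18) give instead

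$$
|C|^4=8\mu(\gamma-\mu), \tag{21}
$$

which is $36$ times larger. The smaller value corresponds to $p=S/3$, that is, to imposing $k_{\rm loc}=k$. A localized pattern selects a different wavenumber.

The amplitude equation of Ref. [3], which does not assume weak damping, confirms this. In our notation its steady form is

$$
\frac{2\nu}{\mu}C_{xx}+(\gamma-\mu)C-\frac{2ik}{\mu}\big(4|C|^2C_x+C^2\bar C_x\big)-\frac{9}{2\mu}|C|^4C=0 .
$$

For a localized $C=Re^{i\vartheta}$, the imaginary part integrates to $\vartheta_x=5R^2/4k$, in agreement with Eq. (19). The coefficient of $R^5$ in the real part is then

$$
\frac1\mu\Big(-\frac{25}{8}+\frac{15}{2}-\frac92\Big)=-\frac{1}{8\mu},
$$

in agreement with Eq. (21). The saturation law of Refs. [2,3] omits this phase gradient.

**Abrupt edges.** Take $G=G_0$ for $|\xi|<L$ and $G=0$ outside in Eqs. (5). Let $p_e$ be the intensity at the edge and put $\alpha=p-p_e$. Equation (9) gives $|W|=2G_0\sin(\alpha/2)$ and

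$$
L=\int_0^{\alpha_0}\frac{d\alpha}{2\sqrt{(p_e+\alpha)^2-4G_0^2\sin^2(\alpha/2)}},
$$

where $\alpha_0$ is the first zero of the radicand. As $p_e$ increases, this zero becomes double when $G_0\cos(\alpha_0/2)=1$. Then $L\to\infty$ and $p(0)\to2\sqrt{G_0^2-1}$. Abrupt edges therefore attain the bound (11) in the wide limit at every drive. The amplitude at the center depends on the shape of the edges, however distant they are.

**Side bands.** Formally, time dependence is restored by the replacements $A'\to A'-A_T$ and $B'\to B'+B_T$ in Eqs. (5), with $T=\mu t$. Consider a uniform wave with intensity $p$ and phase gradient $3p-S$. Perturbations proportional to $e^{\lambda T+iq\xi}$ obey

$$
\Lambda^2+(2q^2+12Sp)\Lambda+q^2\,[\,q^2+4S(p-S)\,]=0,\qquad \Lambda=\lambda(\lambda+2).
$$

Both roots $\Lambda$ are real. They are negative for all $q\ne0$ when $p>S$, and one is positive at small $q$ when $p<S$. The selected wave $p=\mathcal P$ thus lies on the stable side of the Eckhaus boundary at every drive. The wave $p=S/3$ does not. This local test is not a stability proof for the whole pattern.

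## V. Conclusions

For the weakly damped PDNLS equation with a single-lobed pump, we have:

*i)* shown that the linear threshold is the sharp threshold for localized steady states of any amplitude;

*ii)* constructed single-humped patterns at every drive above it;

*iii)* bounded the amplitude of all localized steady states with the best constant;

*iv)* obtained the amplitude, wavenumber and width under a wide pump at any drive.

The theorems take $\varepsilon\to0$ first and $L\to\infty$ second, and give no explicit bound on the admissible $\varepsilon$. They concern steady states only. Uniqueness at finite $L$ and dynamical stability remain open, including the relation to the drift reported in Ref. [3]. The linear width law (20) and the dependence of the central amplitude on the edges could be tested with a piston array.

## Appendix A: Construction of steady states

Write Eqs. (4) as $U'=\lambda\,\mathrm{diag}(1,-1)U+N(U,\xi)$, with $U=(A,B)$ and $\lambda=1/\kappa_i$. Equations (5) have the same form, with $\lambda=1$ and the averaged $N$. We label them by $\varepsilon=0$. Outgoing solutions are $U=e^{-\lambda\xi}V$, where

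$$
V(\xi)=(0,c)-\int_\xi^\infty\mathrm{diag}\big(e^{-2\lambda(\eta-\xi)},1\big)\,e^{\lambda\eta}N(e^{-\lambda\eta}V,\eta)\,d\eta . \tag{A1}
$$

On bounded sets of $V$, the integrand has a Lipschitz constant at most $C[G(\eta)+e^{-\eta}]$, which is integrable. For bounded $c$, Eq. (A1) is therefore a contraction on some half-line $[\xi_1,\infty)$, uniformly for small $\varepsilon\ge0$. The map is polynomial in the real and imaginary parts of $V$ and $c$, so the fixed point $V_\varepsilon$ is real-analytic in $c$. For $\varepsilon=0$ the solution continues to all $\xi$, because $|p'|\le2p$.

Insert $V_0$ into the map for $\varepsilon>0$. The defect contains $O(\varepsilon)$ changes of the coefficients. It also contains integrals of $e^{im\tau}$, with $m\neq0$, against functions with integrable derivative. One integration by parts shows that these are $O(\varepsilon)$ too. Thus $V_\varepsilon-V_0=O(\varepsilon)$ on $[\xi_1,\infty)$.

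On $[0,\xi_1]$ we use the first-order averaging theorem [12]. It states that, for a $C^1$ vector field periodic in a phase of frequency $O(1/\varepsilon)$, exact and averaged solutions differ on a fixed interval by at most a constant times $\varepsilon$ plus the initial difference. Consequently $U_\varepsilon-U_0=O(\varepsilon)$ on $[0,\infty)$, uniformly for bounded $c$.

An outgoing solution extends to an even or odd steady state exactly when $A(0)=\pm B(0)$. Choose $\chi_*$ so that this holds for $\varepsilon=0$ at the parameter $c_*e^{i\chi_*}$. Nearby, define

$$
\Phi_\varepsilon(c,\chi)=\log\big[\pm A_\varepsilon(0;ce^{i\chi})/B_\varepsilon(0;ce^{i\chi})\big].
$$

The phase symmetry gives $\Phi_0(c,\chi)=\Phi_0(c,\chi_*)-2i(\chi-\chi_*)$.

Given a small $\delta>0$, take $c_\pm$ in Eq. (14) within $\delta$ of $c_*$, and so close that $|\Phi_0(c,\chi_*)|<\delta$ on $[c_-,c_+]$. Then $\operatorname{Re}\Phi_0$ has opposite signs on the sides $c=c_\pm$. Likewise, $\operatorname{Im}\Phi_0$ has opposite signs on the sides $\chi=\chi_*\pm\delta$.

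These signs persist for small $\varepsilon$, and the Poincaré–Miranda theorem gives a zero of $\Phi_\varepsilon$ in the rectangle. We now let $\delta\to0$ slowly with $\varepsilon$. Since $\tau-s=O(\varepsilon\xi)$ and $U$ decays exponentially, $\tau$ may be replaced by $kx$. This proves Theorem 1(b).

## Appendix B: Steady states of arbitrary amplitude

Here $C$ denotes constants depending only on $g$, $L$ and $G_0$. A localized steady state $u=\psi/\sqrt\nu$ belongs to $H^2$ and solves

$$
u_{ss}+(1+\rho)u=i\varepsilon(u-G\bar u),\qquad \rho=|u|^2. \tag{B1}
$$

Define $h=|u_s|^2+\rho+\rho^2/2$ and $j=-\operatorname{Im}(\bar uu_s)$. Both vanish at infinity, and

$$
j'=-2(\rho-G\operatorname{Re}u^2),\qquad |h_s|\le2\varepsilon(1+G_0)|u||u_s|\le C\varepsilon h. \tag{B2}
$$

### 1. Boundedness and decay

Let $M=\max\rho$. Integrating the first relation in (B2) gives $\varepsilon\int\rho\,ds\le CM$. Multiplying Eq. (B1) by $\bar u$ gives $\int|u_s|^2ds\le(2+M)\int\rho\,ds$ when $\varepsilon G_0\le1$. The second relation in (B2) and the Cauchy–Schwarz inequality then yield

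$$
M^2/2\le\max h\le CM\sqrt{2+M}.
$$

Hence $M\le C$ and $h\le C$.

It follows that $|u_{ss}|\le C|u|$. Interpolation on a unit interval gives

$$
h(s)\le C\int_s^{s+1}\rho\,ds . \tag{B3}
$$

Choose $\xi_1$ such that $G\le1/2$ for $|\xi|\ge\xi_1$. There $j'\le-\rho$. For $\xi\ge\xi_1$, the function $E=\int_\xi^\infty h\,d\xi$ therefore satisfies

$$
E\le C\int_\xi^\infty\rho\,d\xi\le Cj\le Ch=-CE'.
$$

The bound $|h'|\le Ch$ also gives $h\le CE$. The same argument applies at $-\infty$. Writing $H=h(0)>0$, we conclude that

$$
He^{-C|\xi|}\le h\le CHe^{-|\xi|/C}. \tag{B4}
$$

### 2. Absence of resonance

Consider Eq. (B1) with $\varepsilon=0$, so that $h\le C$ and $j\neq0$ are constant. We claim that, on any interval,

$$
\Big|\int u^2ds\Big|\le Ch^2/j^2. \tag{B5}
$$

This is immediate if $\rho$ is constant. Otherwise

$$
\rho_s^2=4\rho(h-\rho-\rho^2/2)-4j^2=2(\rho_2-\rho)(\rho-\rho_1)(\rho+\rho_3).
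$$

Here $j^2/h\le\rho_1<\rho_2\le h$, $\ \rho_3=2+\rho_1+\rho_2$ and $\rho_1\rho_2\rho_3=2j^2$. The period of $\rho$ is at most $\pi$. During one period the phase of $u$ turns by

$$
\Delta=\int_{\rho_1}^{\rho_2}\frac{\sqrt{\rho_1\rho_2}}{\rho\sqrt{(\rho_2-\rho)(\rho-\rho_1)}}\,\sqrt{\frac{\rho_3}{\rho+\rho_3}}\;d\rho .
$$

The first factor integrates to $\pi$, so $\pi/\sqrt2\le\Delta\le\pi-\rho_1/C$. The integrals of $u^2$ over successive periods form a geometric sequence with ratio $e^{\pm2i\Delta}$. Their sum, together with an incomplete period, is at most $C\rho_2/\rho_1$. This proves Eq. (B5).

### 3. Smallness

We show that $H\le C\varepsilon$ for small $\varepsilon$. Otherwise there is a sequence of steady states with $\varepsilon\to0$ and $H/\varepsilon\to\infty$.

By Eqs. (B2) and (B4), along a subsequence $j/H\to\hat\jmath$ locally uniformly in $\xi$. We may also assume that $\rho/H$ and $\operatorname{Re}u^2/H$ converge weakly-∗ to $R$ and $K$. Then $\hat\jmath'=-2(R-GK)$ and $|K|\le R$. Equations (B3) and (B4) give $R>0$ almost everywhere.

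Take a compact interval on which $\hat\jmath\ne0$, and fix a number $T_0$. Divide the interval into windows of length $T_0/H$ in $s$. Their length in $\xi$ tends to zero.

On each window, let $u_0$ solve the equation with $\varepsilon=0$ and the same initial data as $u$. The difference $d=u-u_0$ obeys

$$
d_{ss}+d=O(H|d|)+O(\varepsilon\sqrt H).
$$

Gronwall's inequality gives $|d|\le C\sqrt H\,(\varepsilon/H)\,T_0e^{CT_0}=o(\sqrt H)$. By Eq. (B5), the mean of $u^2/H$ over each window is then $O(1/T_0)+o(1)$. Since $T_0$ is arbitrary, $K=0$ almost everywhere on the set where $\hat\jmath\ne0$.

For $\xi\ge\xi_1$ we have $\hat\jmath\ge0$ and $\hat\jmath'\le-R$, so $\hat\jmath>0$. As long as $\hat\jmath>0$, we have $\hat\jmath'=-2R<0$. Thus $\hat\jmath$ cannot reach zero as $\xi$ decreases, and it is positive on the whole line. But $j\le0$ for $\xi\le-\xi_1$, a contradiction.

### 4. Passage to the limit

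Take any sequence of localized steady states with $\varepsilon\to0$. The quantity $|U|^2$ is comparable to $h/\varepsilon$, so $\beta=|U(0)|$ is bounded. Along a subsequence, $\beta\to\beta_0$ and $U(0)/\beta$ converges.

By the averaging theorem and Eq. (B4), $U/\beta$ converges uniformly on $\mathbb R$. The limit is a localized solution of Eqs. (5) with the cubic terms multiplied by $\beta_0^2$. Equation (7) forces $G_0\ge G_c$, which proves Theorem 1(a).

If $\beta_0=0$, then $\phi\to0$ uniformly. If $\beta_0>0$, the limit of $U$ obeys Eq. (11). Since $|\phi|^2\le(|A|+|B|)^2\le4p$, Theorem 1(c) follows.

## Appendix C: The limit of a wide pump

### 1. The function $\mathcal P$

Extend the right side of Eq. (16) by zero for $Y>p$. It is continuous and nonincreasing in $Y\ge0$, so a solution exists and is unique.

The difference $p-Y$ is positive for small $p$ and would have derivative $1$ at a zero, so it stays positive. Hence $X=dY/dp>0$, and $S=Y/X=\sqrt{\mathcal G^2-1}$ satisfies

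$$
p\,\frac{dS}{dp}=(p-S)(1+S^2),\qquad S=\frac p2+\frac{p^3}{32}+O(p^5).
$$

The differences $p-S$ and $S-p/2$ are positive initially. Each would have a positive derivative at a zero, so both stay positive. Thus $S$ increases to infinity and $S<p<2S$.

Finally, $D=p-S$ obeys $dD/dp=1-D(1+S^2)/p$. The coefficient of $D$ exceeds $p/4$, so $D\to0$. That coefficient is then asymptotic to $p$, so $D\sim1/p$. This proves Eq. (17).

### 2. Proof of Theorem 2

Take $L_n\to\infty$. Regard the solutions, and $G$, as functions of $y=\xi/L_n\ge0$. The functions $p_n(y)$ and $\Gamma_n(q)$ are monotone and uniformly bounded. We extend $\Gamma_n$ by $G_0$ for $q>p_n(0)$.

By Helly's theorem, a subsequence converges pointwise to limits $p(y)$ and $\Gamma(q)$. By Eq. (9), $w_n\to w$ locally uniformly, where $dw/dq=\Gamma+iw$ and $w(0)=0$. Put $m=p(0)$. Equations (8) and (10) give $|w(q)|\le q$ and $\operatorname{Im}w\ge0$ on $[0,m]$, with $|w(m)|=m$.

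*Local balance.* We have $\int_0^\infty J_n\,dy=p_n(0)/L_n\to0$. Also, $4(GX_n-p_n)=L_n^{-1}dJ_n/dy$ tends to zero in distributions. Hence, for almost every $y$,

$$
|w(p)|=p,\qquad G(y)\operatorname{Re}w(p)=p. \tag{C1}
$$

By continuity of $w$ and $G$, these relations also hold for the one-sided limits of $p$ at every point. In particular, $p=0$ where $G<1$.

*Absence of jumps.* Suppose that $p_1=p(y_0^+)$ is smaller than $p_2=p(y_0^-)$, where $p(0^-)$ means $m$. On $(p_1,p_2)$, the function $\Gamma$ equals the constant $G=G(y_0)$. Therefore

$$
w=iG-ire^{i\alpha},\qquad \alpha=\alpha_1+q-p_1,
$$

with $r$ constant. If $p_1>0$, then $\operatorname{Re}w(p_1)>0$, so $r>0$ and $\alpha_1\in(0,\pi)$. If $p_1=0$, then $r=G$ and $\alpha_1=0$.

Let $f(q)=q^2-|w|^2$, which is nonnegative on $[p_1,p_2]$ and vanishes at $p_2$. We have

$$
f_q=2(q-G\operatorname{Re}w),\qquad f_{qq}=2(1-Gr\cos\alpha).
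$$

By Eq. (C1), $f=f_q=0$ at $p_1$, and so $f_{qq}(p_1)\ge0$. Now $f_{qq}$ increases strictly until $\alpha=\pi$, so $f>0$ for $\alpha_1<\alpha\le\pi$. At $\alpha=\pi$, the modulus $|w|$ takes its largest possible value $G+r$. Thus $f$ stays positive for all larger $q$. This contradicts $f(p_2)=0$, and $p$ is continuous.

*Positivity where $G>1$.* Suppose that $p(y_0)=0$ and $G(y_0)>1$. Then $p_n\to0$ uniformly on an interval to the right of $y_0$ on which $\min G>1$. By Eq. (9), $0\le\arg W_n\le p_n$ there. The angle $\theta_n=\arctan|A/B|\in(0,\pi/4]$ obeys

$$
\theta_n'=\sin2\theta_n-G\cos(\arg W_n).
$$

For large $n$, this is below a fixed negative constant on a $\xi$-interval whose length tends to infinity. That is impossible.

*Identification.* The continuous function $p$ takes every value in $[0,m]$. By Eq. (C1), $|w(q)|=q$ and $\operatorname{Re}w(q)>0$ for $0<q\le m$. Since $d(\operatorname{Im}w)/dq=\operatorname{Re}w$, the function $\operatorname{Im}w$ solves Eq. (16). The second relation in (C1) then gives $G(y)=\mathcal G(p(y))$ wherever $p(y)>0$. Hence $p=\mathcal P(G)$ everywhere.

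The limit does not depend on the subsequence. The functions $p_n$ are monotone, and their limit is continuous and vanishes at infinity, so the convergence is uniform. The last relation in (8) gives $J_n\to0$ uniformly, which proves Eq. (18).

Finally, Eqs. (5) give $(\arg A)'=|A|^2+2|B|^2-GY/|A|^2$. Where $G>1$, we have $GY\to\mathcal PS$, so this tends to $3\mathcal P-S$. The same computation applies to $-(\arg B)'$. ∎
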